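\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title[A sharp criterion for the unit root formula]{A sharp criterion for the unit root formula of the unit root $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haessig and Sperber conjectured that the unit root of the $\kappa$-th unit root $L$-function of a family of toric exponential sums is the $\kappa$-th power of a special value of a ratio of $\mathcal A$-hypergeometric series. In this paper, we decide for each individual Laurent polynomial whether this conjecture holds. The formula is true for all $\kappa\in\Z_p$ if the cone generated by the Artin--Schreier reduced support contains no line in the direction of the parameters. Otherwise it fails for every integer $\kappa\ge2$ and holds for only finitely many $\kappa\in\Z_p$, although this finite set can be arbitrarily large. The main step is to determine the complex absolute value of the unit root of an arbitrary toric exponential sum, with no nondegeneracy hypothesis.

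\medskip
\noindent {\bf Key words:} unit root, $L$-function, Weil number, Newton polyhedron, $p$-adic \'etale cohomology.

\medskip
\noindent {\bf Mathematics Subject Classification:} 11T23, 11S40, 14F20.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $q=p^a$, and let $\zeta_p\in\bar\Q_p$ be a primitive $p$-th root of unity. To a Laurent polynomial $h=\sum_{u\in A}c_ux^u\in\F_q[x_1^{\pm},\ldots,x_N^{\pm}]$ one attaches the exponential sums and the $L$-function
$$S_m(h):=\sum_{x\in(\F_{q^m}^*)^N}\zeta_p^{\Tr_{\F_{q^m}/\F_p}(h(x))},\qquad L(h,T):=\exp\Big(\sum_{m\ge1}S_m(h)\frac{T^m}{m}\Big).$$
This function lies in $\Q(\zeta_p)(T)$. For nondegenerate $h$, the complex absolute values of its reciprocal roots were determined by Adolphson and Sperber \cite{AS} and by Denef and Loeser \cite{DL}.

For arbitrary $h$, the function $L(h,T)^{(-1)^{N+1}}$ has exactly one reciprocal root or pole which is a $p$-adic unit. It is a root and a $1$-unit, and we denote it by $\pi_0(h)$. Extending Dwork's work on Kloosterman sums \cite{Dw74}, Adolphson and Sperber found a formula for it. Take $\pi$ with $\pi^{p-1}=-p$ and $\zeta_p\equiv1+\pi \bmod \pi^2$, and put
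$$g(Y):=\sum_{m\in\Z_{\ge0}^A,\ \sum m_uu=0}\ \prod_{u\in A}\frac{(\pi Y_u)^{m_u}}{m_u!},\qquad G(Y):=\frac{g(Y)}{g(Y^p)}.$$
By \cite[Theorem 1.3]{AS2}, the series $G$ converges on the closed unit polydisk, and
\begin{equation}\label{eqAS}
\pi_0(h)=G(\hat c)G(\hat c^p)\cdots G(\hat c^{p^{a-1}}),
\end{equation}
where $\hat c$ is the Teichm\"uller lift of $(c_u)$. (The assumption in \cite{AS2} that $A$ spans $\R^N$ is harmless, since zero coefficients are allowed.) Haessig \cite{H26} has recently obtained a formula of this type for partial toric sums.

Now consider a family
$$f(\Lambda,X)=\sum a_{r,u}\Lambda^rX^u\in\F_q[\Lambda_1^{\pm},\ldots,\Lambda_s^{\pm},X_1^{\pm},\ldots,X_n^{\pm}].$$
For a closed point $\lambda$ of $\Gm^s$, write $\pi_0(\lambda)$ for the unit root of $f(\lambda,X)$ over $\F_q(\lambda)$. For $\kappa\in\Z_p$, set
$$L_{unit}(f,\kappa,T):=\prod_{\lambda\in|\Gm^s/\F_q|}\big(1-\pi_0(\lambda)^\kappa T^{\deg\lambda}\big)^{-1}.$$
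This function is $p$-adic meromorphic, as predicted by Dwork \cite{Dw73} and proved by Wan \cite{Wan99,Wan00a,Wan00b}. Its $(-1)^{s+1}$-th power again has a unique unit root \cite{HS17,YZ}, which we denote by $\rho_f(\kappa)$. Let $\pi_0(f)$ be the unit root of $f$ as a polynomial in all $s+n$ variables; it is the hypergeometric value (\ref{eqAS}). The following conjecture was suggested by Haessig and Sperber \cite{HS17} and formulated in \cite[Conjecture 1.1]{YZ}.

\begin{conjecture}\label{conj}
One has $\rho_f(\kappa)=\pi_0(f)^\kappa$ for all $\kappa\in\Z_p$.
\end{conjecture}

The formula is asserted in \cite[Theorem 1.1]{HS17} under a lower deformation hypothesis, and by Yang and Zhang \cite[Theorem 1.1]{YZ} for all $f$. Some condition on $f$ is needed, however. For $f=\Lambda+\Lambda^{-1}+X$, every $\pi_0(\lambda)$ is a $p$-th root of unity, so $\rho_f(p)=1$. But $\pi_0(f)$ is a Kloosterman root, of complex absolute value $\sqrt q$. The gap in \cite{YZ} is in Lemma 5.1, which takes powers of a series that may be infinite in both directions in $\Lambda$ and whose coefficients are only known to be bounded. Our purpose is to find the exact condition, one polynomial at a time. Put
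$$\Sigma(f):=\{\kappa\in\Z_p:\rho_f(\kappa)=\pi_0(f)^\kappa\}.$$
This set always contains $0$ and $1$.

To state the condition, call $h$ \emph{reduced} if none of its nonzero exponents lies in $p\Z^N$. Replacing a term $cx^{pu}$ by $c^{1/p}x^u$ does not change the trace of any value of $h$. Doing this repeatedly and collecting terms gives a reduced polynomial $h^{\rm red}$. Let $C(h)\subset\R^N$ be the cone generated by the exponents of $h^{\rm red}$, and let
$$V(h):=C(h)\cap-C(h)$$
be the largest linear subspace it contains. For a family $f$, define
$$e(f):=\dim\big(V(f)\cap(\R^s\times\{0\})\big).$$
Thus $e(f)=0$ means that $C(f)$ does not contain a pair $(r,0),(-r,0)$ with $r\ne0$.

\begin{theorem}\label{main}
For every Laurent polynomial $f(\Lambda,X)$ over $\F_q$, the following are equivalent:
\begin{enumerate}
\item Conjecture \ref{conj} holds for $f$, that is, $\Sigma(f)=\Z_p$;
\item $\Sigma(f)$ is infinite;
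\item $\Sigma(f)$ contains an integer $k\ge2$;
\item $e(f)=0$.
\end{enumerate}
If $e(f)>0$, then $\#\Sigma(f)\le c\log q$, where $c$ depends only on $p$ and the support of $f$. In all cases, for every positive integer $k$ prime to $p$, the quotient $\rho_f(k)/\pi_0(f)^k$ is algebraic and all its complex conjugates have absolute value $q^{-(k-1)e(f)/2}$.
\end{theorem}

Condition (4) holds whenever $f$ is a polynomial in $\Lambda$, for instance for the Kloosterman families. It does not follow from the lower deformation hypothesis. The family $X^{p+1}+X^{-1}+(\Lambda+\Lambda^{-1})X$ satisfies that hypothesis and has $e(f)=1$, so the formula of \cite{HS17} also needs condition (4).

Theorem \ref{main} makes no genericity assumption on the coefficients. What allows this is the next result. By a \emph{Weil number of weight $w$} we mean an algebraic integer whose complex conjugates all have absolute value $q^{w/2}$.

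\begin{theorem}\label{weight}
For every Laurent polynomial $h$ over $\F_q$, the unit root $\pi_0(h)$ is a Weil number of weight $\dim V(h)$.
\end{theorem}

For nondegenerate $h$ this follows from the purity theorems of \cite{AS,DL}. For degenerate $h$ the weights of other roots can drop, and the theorem says that the weight of the unit root never does. In particular, $\pi_0(h)$ is a root of unity if and only if the nonzero exponents of $h^{\rm red}$ lie in an open half-space. This is an analogue in characteristic $p$ of the theorem of Duistermaat and van der Kallen \cite{DK} on constant terms of powers of a complex Laurent polynomial.

Theorem \ref{main} suggests that $\Sigma(f)=\{0,1\}$ whenever $e(f)>0$. This is false, and the finite set can neither be bounded nor be kept away from any part of $\Z_p$.

\begin{theorem}\label{sporadic}
Given nonempty open subsets $B_1,\ldots,B_l$ of $\Z_p$, there is a family $f$ over $\F_q$ such that $\Sigma(f)$ is finite and meets every $B_i$.
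\end{theorem}

We do not decide whether a finite set $\Sigma(f)$ can contain a negative integer or a non-integral rational number.

Section 2 describes the unit root by $p$-adic \'etale cohomology. Section 3 treats families and expresses $\rho_f(k)$ as the unit root of a fibre power of $f$. Section 4 studies residues on the dual of the top cohomology and proves Theorem \ref{weight}. Theorems \ref{main} and \ref{sporadic} are proved in Section 5. No result of \cite{HS17} or \cite{YZ} is used in the proofs.

\section{The exponential sums}

Put $\F=\bar\F_q$, $\cO=\Z_p[\zeta_p]$ and $E=\Q_p(\zeta_p)$. Schemes are separated and of finite type over $\F_q$ or $\F$. Cohomology is \'etale and is taken over $\F$, and $\Fr$ is the geometric Frobenius of $\F_q$. We use the standard formalism of compactly supported cohomology of torsion sheaves: finiteness, base change, excision, and the Leray and K\"unneth formulas \cite[XIV, XVII]{SGA4}. Adic coefficients are obtained by inverse limits, which are exact here because the groups are finite. For $p$-power torsion sheaves $\mathcal F$ one has \cite[X, \S5]{SGA4}
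\begin{equation}\label{eqcd}
H^i_c(S,\mathcal F)=0\quad\text{for } i>\dim S.
\end{equation}

Let $R$ be a complete noetherian local ring with maximal ideal $\mathfrak m$ and residue field $\F_p$. A \emph{$1$-unit sheaf} is a lisse sheaf of free $R$-modules of rank one whose reduction modulo $\mathfrak m$ is constant. On a connected scheme $S$, such a sheaf amounts to a continuous character $\pi_1(S)\to1+\mathfrak m$.

\begin{lemma}\label{lemcoh}
Let $\pr$ denote the projection to $S$.
\begin{enumerate}
\item If $\mathcal F$ is a successive extension of constant sheaves $\F_p$ on $S\times\A^1$, then $H^i_c(S\times\A^1,\mathcal F)=0$ for all $i$.
\item If $\cL$ is a $1$-unit sheaf on $S\times\Gm^N$, then $R^i\pr_!\cL=0$ for $i\ne N$, and $R^N\pr_!\cL$ is a $1$-unit sheaf. Its formation commutes with local homomorphisms $R\to R'$ of coefficient rings.
\end{enumerate}
\end{lemma}

\begin{proof}
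The Artin--Schreier sequence shows that $H^*(\mathbb P^1,\F_p)$ is $\F_p$, placed in degree $0$. By excision, $H^*_c(\A^1,\F_p)=0$, and $H^*_c(\Gm,\F_p)$ is $\F_p$, placed in degree $1$. The K\"unneth formula gives (1). It also shows that on $S\times\Gm^N$ the only nonzero sheaf $R^i\pr_!\F_p$ is $R^N\pr_!\F_p=\F_p$.

For (2), we may assume that $R$ and $R'$ are finite. If $M$ is a finite $R$-module, then $\cL\otimes M$ is a successive extension of constant sheaves $\F_p$. Hence $R^i\pr_!(\cL\otimes M)$ vanishes for $i\ne N$ and is locally constant for $i=N$. The functor $M\mapsto R^N\pr_!(\cL\otimes M)$ is therefore exact, and so it equals $M\mapsto(R^N\pr_!\cL)\otimes M$. Thus $R^N\pr_!\cL$ is flat with reduction $\F_p$, and it is a $1$-unit sheaf. Taking $M=R'$ gives the last assertion.
\end{proof}

For a $1$-unit sheaf $\cL$ on $\Gm^N/\F_q$, let $\varepsilon(\cL)\in1+\mathfrak m$ be the scalar by which $\Fr$ acts on $H^N_c(\Gm^N,\cL)$. Emerton and Kisin \cite[Corollary 1.8]{EK} proved that, for a lisse $\cO$-sheaf $\cL$ on $S/\F_q$, the quotient
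$$L(S,\cL,T)\Big/\prod_i\det\big(1-T\,\Fr\mid H^i_c(S,\cL)\otimes E\big)^{(-1)^{i+1}}$$
is an invertible analytic function on the closed unit disk. So when $R=\cO$, the number $\varepsilon(\cL)$ is the unique unit root of $L(\Gm^N,\cL,T)^{(-1)^{N+1}}$.

Let $\cL_h$ be the Artin--Schreier $\cO$-sheaf whose Frobenius at a point $x$ is $\zeta_p^{\Tr\, h(x)}$. It is a $1$-unit sheaf and $\pi_0(h)=\varepsilon(\cL_h)$. For polynomials in disjoint variables, the K\"unneth formula gives
\begin{equation}\label{eqKun}
\pi_0\big(h(x)+h'(x')\big)=\pi_0(h)\,\pi_0(h').
\end{equation}
For a subspace $V\subset\R^N$, let $h_V$ be the sum of the terms of $h$ with exponents in $V$.

\begin{lemma}\label{lemface}
Let $h=\sum_{u\in A}c_ux^u$.
\begin{enumerate}
\item If $C$ is a convex cone containing $A$ and $V=C\cap-C$, then $\pi_0(h)=\pi_0(h_V)$.
\item If a homomorphism $M:\Z^N\to\Z^{N'}$ is injective on the subgroup generated by $A$, then $\pi_0(\sum c_ux^{Mu})=\pi_0(h)$.
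\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eqAS}), the unit root depends only on the relations $\sum m_uu=0$ with $m_u\ge0$ and on the coefficients $c_u$ involved in them. If $m_u>0$ in such a relation, then $-u\in C$, so $u\in V$. This gives (1). In (2) the relations are unchanged.
\end{proof}

\section{Family of exponential sums}

Return to the family $f(\Lambda,X)$. By Lemma \ref{lemcoh} and base change, $\cU_f:=R^n\pr_!\cL_f$ is a $1$-unit sheaf on $\Gm^s$ whose Frobenius at $\lambda$ is $\pi_0(\lambda)$. Let $\cU_f^\kappa$ be given by the $\kappa$-th power of its character. Its $L$-function is $L_{unit}(f,\kappa,T)$, so
\begin{equation}\label{eqrho}
\rho_f(\kappa)=\varepsilon(\cU_f^\kappa).
\end{equation}

\subsection{Fibre powers}
For an integer $k\ge1$, take $k$ disjoint copies $X^{(1)},\ldots,X^{(k)}$ of the variables $X$ and put
$$f^{(k)}:=f(\Lambda,X^{(1)})+\cdots+f(\Lambda,X^{(k)}).$$

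\begin{lemma}\label{lempower}
We have $\rho_{f^{(k)}}(\kappa)=\rho_f(k\kappa)$ and $\rho_f(k)=\pi_0(f^{(k)})$.
\end{lemma}

\begin{proof}
The K\"unneth formula gives $\cU_{f^{(k)}}=\cU_f^k$, which is the first assertion. The Leray spectral sequence gives $H^s_c(\Gm^s,\cU_f)=H^{s+n}_c(\Gm^{s+n},\cL_f)$, so $\rho_f(1)=\pi_0(f)$ for every family. Apply this to $f^{(k)}$.
\end{proof}

Let $\iota_i:\R^{s+n}\to\R^{s+kn}$ send $(r,u)$ to $(r,0,\ldots,u,\ldots,0)$, with $u$ in the $i$-th block.

\begin{lemma}\label{lemcone}
Let $C\subset\R^{s+n}$ be a convex cone. Put $V=C\cap-C$, $d=\dim V$ and $e=\dim(V\cap(\R^s\times\{0\}))$. Let $C_k=\sum_i\iota_iC$ and $V_k=C_k\cap-C_k$. Then
$$V_k=\sum_i\iota_iV,\qquad\dim V_k=kd-(k-1)e,$$
and an element $c\in C$ satisfies $\iota_ic\in V_k$ if and only if $c\in V$.
\end{lemma}

\begin{proof}
Clearly $\sum\iota_iV\subset V_k$. Suppose that $\sum\iota_ic_i\in V_k$ with $c_i\in C$, and write its negative as $\sum\iota_ic_i'$ with $c_i'\in C$. Then $c_i+c_i'=(r_i,0)\in C$ with $\sum r_i=0$. Hence
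$$-c_i=c_i'+\sum_{j\ne i}(r_j,0)\in C,$$
and every $c_i$ lies in $V$. This proves the first and last assertions. The kernel of $\sum\iota_i:V^k\to V_k$ consists of the tuples $((r_i,0))_i\in V^k$ with $\sum r_i=0$, and has dimension $(k-1)e$.
\end{proof}

\subsection{Variation of $\kappa$}

\begin{lemma}\label{lemzeros}
The set $\Sigma(f)$ is closed in $\Z_p$. If an integer $k$ is not in $\Sigma(f)$, then
$$\#\big(\Sigma(f)\cap(k+p\Z_p)\big)\le\ord_p\big(\rho_f(k)-\pi_0(f)^k\big).$$
\end{lemma}

\begin{proof}
Since $1+\pi\cO=\mu_p\times(1+\pi^2\cO)$, every $b\in1+\pi\cO$ has $\log b\in\pi^2\cO$. So for any integer $k$, the map $b\mapsto b^k\exp(z\log b)$ is a continuous homomorphism from $1+\pi\cO$ to the $1$-units of $\cO[[z]]$. At $z\in p\Z_p$ it specializes to $b\mapsto b^{k+z}$. Compose the character of $\cU_f$ with this homomorphism. Lemma \ref{lemcoh} and (\ref{eqrho}) then give a series $\Delta\in\cO[[z]]$ with
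$$\Delta(z)=\rho_f(k+z)-\pi_0(f)^{k+z}\qquad(z\in p\Z_p).$$
In particular $\Sigma(f)$ is closed. If $z_1,\ldots,z_m\in p\Z_p$ are distinct zeros of $\Delta$, then $\prod(z-z_i)$ divides $\Delta$ in $\cO[[z]]$. Hence $\ord_p\Delta(0)\ge m$.
\end{proof}

\section{Dual theory}

We prove Theorem \ref{weight} by attaching to $\pi_0(h)$ a linear form on the top cohomology of an Artin--Schreier cover, and showing that this form has no residues. It then extends to a smooth projective variety, where purity is available. The residues below are a dual version of those in the Gersten complex of logarithmic de Rham--Witt sheaves (see \cite{Mo}), but we need no duality theorem.

\subsection{Residues}
In this section a variety is an integral scheme over $\F$, and $H^i_c(U):=H^i_c(U,\cO)\otimes E$. If $\dim U=N$, put
$$\Omega(U):=\mathrm{Hom}_E\big(H^N_c(U),E\big).$$
For a dense open $U'\subset U$, excision and (\ref{eqcd}) show that $\Omega(U)\to\Omega(U')$ is injective, and that it is bijective if $U\setminus U'$ has codimension at least two. For a function field $F$ over $\F$, let $\Omega(F)$ be the union of the $\Omega(U)$ over the models $U$ of $F$.

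A valuation $w$ of $F$ is \emph{divisorial} if it is, up to scaling, the order along a prime divisor of a normal model. Equivalently, $w$ is nontrivial, is trivial on $\F$, and its residue field $\F(w)$ has transcendence degree $N-1$ \cite[VI, \S14]{ZS}. This property is preserved in both directions in a finite extension.

Given $w$ and $\eta\in\Omega(F)$, choose a normal model $U$ with a prime divisor $D$ defining $w$, small enough that $\eta\in\Omega(U\setminus D)$. Consider the exact sequence
\begin{equation}\label{eqexc}
H^{N-1}_c(D)\longrightarrow H^N_c(U\setminus D)\longrightarrow H^N_c(U)\longrightarrow0.
\end{equation}
Composing $\eta$ with the first map gives the \emph{residue} $\partial_w\eta\in\Omega(\F(w))$. It is independent of $U$, because any two choices agree near the generic point of $D$ and (\ref{eqexc}) is compatible with open immersions. In particular, residues are compatible with isomorphisms of valued function fields.

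\begin{lemma}\label{lemHartogs}
Let $U$ be a normal model of $F$ and let $\eta\in\Omega(F)$. Then $\eta\in\Omega(U)$ if and only if $\partial_w\eta=0$ for all prime divisors $w$ of $U$.
\end{lemma}

\begin{proof}
Necessity follows from (\ref{eqexc}). Conversely, let $\eta\in\Omega(U')$ with $U'\subset U$ dense and open. After removing from $U$ a closed subset of codimension at least two, we may assume that $D=U\setminus U'$ is a disjoint union of prime divisors. By hypothesis $\eta$ kills the image of $H^{N-1}_c(D)$. So it factors through $H^N_c(U)$, by (\ref{eqexc}).
\end{proof}

\begin{lemma}\label{lemtrace}
For every finite extension $F'/F$ there is an injective linear map $\theta:\Omega(F)\to\Omega(F')$ with the following properties.
\begin{enumerate}
\item If $\phi:U'\to U$ is a quasi-finite flat morphism of models inducing $F\subset F'$, then $\theta(\Omega(U))\subset\Omega(U')$.
\item If $w'$ is a divisorial valuation of $F'$ and $w=w'|_F$, then $\partial_{w'}\theta\eta=0$ if and only if $\partial_w\eta=0$.
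\end{enumerate}
\end{lemma}

\begin{proof}
A quasi-finite flat morphism $\phi$ has a trace map $\Tr_\phi:\phi_!\phi^*\mathcal F\to\mathcal F$ for every abelian sheaf $\mathcal F$ \cite[XVII, 6.2.3]{SGA4}. On a geometric stalk it is the sum over the points of the fibre, weighted by the lengths of their local rings in the fibre. It is compatible with base change and composition. Put $\theta\eta=\eta\circ\Tr_\phi$. This is well defined on $\Omega(F)$ and satisfies (1). After shrinking, we may take $\phi$ finite and flat. Then $\Tr_\phi\circ\phi^*$ is multiplication by $[F':F]$, so $\theta$ is injective.

For (2), choose smooth models $U',U$ with prime divisors $D',D$ defining $w',w$. Shrinking around their generic points, we may assume that $\eta\in\Omega(U\setminus D)$, that $\phi:U'\to U$ and its restriction $\phi_D:D'\to D$ are quasi-finite and flat, and that $\phi^*D=\nu D'$, where $\nu$ is the ramification index. The map of sheaves $\Tr_\phi$ induces a map between the sequences (\ref{eqexc}) for $(U',D')$ and $(U,D)$. The structure sheaf of $\nu D'$ has a filtration with $\nu$ quotients which are invertible on $D'$, hence flat over $D$. So the restriction of $\Tr_\phi$ to $D$ is $\nu\Tr_{\phi_D}$. Therefore
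$$\partial_{w'}\theta\eta=\nu\,\theta(\partial_w\eta),$$
where the $\theta$ on the right belongs to $\F(w')/\F(w)$. That map is injective and $E$ has characteristic zero, so (2) follows.
\end{proof}

\subsection{Valuations on the torus}
A valuation $v$ of $\F(x_1,\ldots,x_N)$ is \emph{monomial} if $v(\sum c_ux^u)=\min_{c_u\ne0}v(x^u)$ for all Laurent polynomials. Recall that the Gauss extension of a valuation from $K$ to $K(\tau)$ is given by $v(\sum b_j\tau^j)=\min v(b_j)$. It is the only extension for which $\tau$ is a unit whose residue is transcendental over the residue field of $K$. The next lemma rests on the classical description of such extensions that underlies the ruled residue theorem \cite{Oh}.

\begin{lemma}\label{lemval}
Let $v$ be a divisorial valuation of $\F(x_1,\ldots,x_N)$ which is neither monomial nor given by a prime divisor of $\Gm^N$. Let $\bar v$ be an extension of $v$ to an algebraic closure. After permuting the variables, there are nonzero $\alpha,\beta$, algebraic over $K=\F(x_2,\ldots,x_N)$, with the following properties:
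\begin{enumerate}
\item $\bar v$ is divisorial on $K'=K(\alpha,\beta)$, and $\bar v(\beta)>0$;
\item if $\tau$ is defined by $x_1=\alpha(1+\beta\tau)$, then $\bar v$ on $K'(\tau)$ is the Gauss extension of $\bar v|_{K'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the identity
\begin{equation}\label{eqmin}
v\Big(\sum_jb_jx_i^j\Big)=\min_jv(b_jx_i^j)\qquad\text{for all } b_j\in\F(x_l:l\ne i).
\end{equation}
If it held for every $i$, then $v$ would be monomial. So we may assume that it fails for $i=1$.

Suppose that $v$ is trivial on $K$. The places $x_1=0$ and $x_1=\infty$ satisfy (\ref{eqmin}), so $v$ is given by an irreducible polynomial of $K[x_1]$ prime to $x_1$. This is a prime divisor of $\Gm^N$, which is excluded.

Thus $v|_K$ is nontrivial, and its residue field has transcendence degree at most $N-2$. The field $\F(v)$ has transcendence degree $N-1$ over $\F$, and at most one over that residue field. It follows that $v|_K$ is divisorial and that some unit $\xi\in K(x_1)$ has residue transcendental over $\F(v|_K)$.

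Factor $\xi$ into linear factors over $\bar K$. The value group of $\bar K$ is all of $\Q$, so we can scale each factor to a unit $(x_1-\alpha_j)/b_j$ with $\alpha_j,b_j\in\bar K$. One of these, say $\tau=(x_1-\alpha)/b$, must have transcendental residue. If $\bar v(\alpha)\ge\bar v(b)$, then $x_1/b=\tau+\alpha/b$ is also a unit with transcendental residue, and (\ref{eqmin}) holds for $i=1$. Hence $\bar v(\alpha)<\bar v(b)$, and we take $\beta=b/\alpha$.
\end{proof}

\subsection{The weight of the unit root}
Until the proof of Theorem \ref{weight}, assume that $N\ge1$, that $h$ is reduced and that $C(h)=\R^N$. Let $\cY\to\Gm^N$ be the $\F_p$-torsor $y^p-y=h(x)$. It is called \emph{unramified at $v$} if it extends to a torsor over the valuation ring of $v$.

\begin{lemma}\label{lemram}
The torsor $\cY$ is ramified at every monomial divisorial valuation. In particular, $\cY$ is a smooth variety.
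\end{lemma}

\begin{proof}
After a change of variables in $GL_N(\Z)$, the valuation is $\ord_{x_1}$. As $C(h)=\R^N$, the lowest term of $h$ in $x_1$ is $x_1^{-m}c(x_2,\ldots,x_N)$ with $m>0$. Suppose that the torsor is unramified. Then a root $y$ lies in an extension with ramification index one and separable residue extension. Its value is $-m/p$, so $p\mid m$, and the residue of $x_1^{m/p}y$ is a $p$-th root of $c$. By separability, $c$ is a $p$-th power in $\F(x_2,\ldots,x_N)$. Thus all exponents of $x_1^{-m}c$ lie in $p\Z^N$, which is impossible for reduced $h$. So the torsor is ramified, hence nontrivial and connected.
\end{proof}

Decomposing under the Galois group, we have
$$H^N_c(\cY)=\bigoplus_{c\in\F_p}H^N_c(\Gm^N,\cL_{ch})\otimes E.$$
Fix a nonzero $\eta\in\Omega(\cY)$ which vanishes on the summands with $c\ne1$. Then
\begin{equation}\label{eqeta}
\eta\circ\Fr=\pi_0(h)\,\eta,
\end{equation}
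and every nontrivial element of the Galois group multiplies $\eta$ by a root of unity different from $1$. Let $F$ be the function field of $\cY$.

\begin{lemma}\label{lemkey}
We have $\partial_w\eta=0$ for every divisorial valuation $w$ of $F$.
\end{lemma}

\begin{proof}
Let $v$ be the restriction of $w$ to $\F(x_1,\ldots,x_N)$. Suppose first that $\cY$ is ramified at $v$. Then some $\sigma\ne1$ in the Galois group fixes $w$ and acts trivially on $\F(w)$. So $\partial_w(\sigma\eta)=\partial_w\eta$. Since $\sigma\eta=\zeta\eta$ with $\zeta\ne1$, the residue vanishes.

Now suppose that $\cY$ is unramified at $v$. By Lemma \ref{lemram}, $v$ is not monomial. If $v$ is a prime divisor of $\Gm^N$, then $w$ is a prime divisor of $\cY$, and Lemma \ref{lemHartogs} applies. In the remaining case we use Lemma \ref{lemval}, with $\bar v$ extending $w$.

Choose a smooth model $Z$ of $K'$ with a prime divisor $Z_0$ defining $\bar v|_{K'}$. After shrinking $Z$ around the generic point of $Z_0$, the functions $\alpha,\beta,x_2,\ldots,x_N$ are invertible on $Z\setminus Z_0$, and $(x_2,\ldots,x_N):Z\setminus Z_0\to\Gm^{N-1}$ is quasi-finite and flat. The function $\beta$ is then regular on $Z$ and vanishes on $Z_0$. Put
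$$W=\{(z,\tau)\in Z\times\A^1:1+\beta(z)\tau\ne0\},\qquad W_0=Z_0\times\A^1.$$
The point of the construction is that $W$ contains all of $W_0$. The function $x_1=\alpha(1+\beta\tau)$ identifies $W\setminus W_0$ with $(Z\setminus Z_0)\times\Gm$. So we have a quasi-finite flat morphism $W\setminus W_0\to\Gm^N$.

The divisor $W_0$ defines the Gauss valuation of $K'(\tau)$, which is the restriction of $\bar v$. Its valuation ring contains that of $v$. Hence the pullback of $\cY$ to $W\setminus W_0$ is unramified at the generic point of $W_0$. Since $W$ is smooth, purity of the branch locus \cite[X, 3.1]{SGA1} extends this pullback to an $\F_p$-torsor over $W$. Let $\cY'$ be the connected component with function field $F'=FK'$, and let $\cY_0'\subset\cY'$ be the preimage of $W_0$.

The map $\cY'_0\to W_0$ is an isomorphism or an $\F_p$-torsor. A $p$-group acts unipotently in characteristic $p$, so the direct image of $\cO/\pi^j$ under this map is a successive extension of constant sheaves $\F_p$. By Lemma \ref{lemcoh}(1), $H^i_c(\cY_0')=0$ for all $i$. Excision gives
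$$\Omega(\cY')=\Omega(\cY'\setminus\cY_0').$$
The right side contains $\theta\eta$, by Lemma \ref{lemtrace}(1), since $\cY'\setminus\cY'_0\to\cY$ is quasi-finite and flat. The valuation $w'=\bar v|_{F'}$ is defined by a component of $\cY_0'$. So $\partial_{w'}\theta\eta=0$ by Lemma \ref{lemHartogs}, and $\partial_w\eta=0$ by Lemma \ref{lemtrace}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
We may assume that $h$ is reduced. Put $V=V(h)$. By Lemma \ref{lemface}(1), $\pi_0(h)=\pi_0(h_V)$. If $V=0$, then $h_V$ is constant and $\pi_0(h)$ is a root of unity. Otherwise, since $V$ is a face of $C(h)$, the exponents of $h_V$ generate $V$ as a cone. Using a basis of $V\cap\Z^N$ and Lemma \ref{lemface}(2), we regard $h_V$ as a reduced polynomial in $\dim V$ variables. So it is enough to treat the case $C(h)=\R^N$, $N\ge1$.

By de Jong's theorem \cite[Theorem 4.1]{dJ}, some finite extension of $F$ is the function field of a smooth projective variety $\tilde\cY$. Lemmas \ref{lemkey} and \ref{lemtrace}(2) show that all residues of $\theta\eta$ vanish. By Lemma \ref{lemHartogs}, $\theta\eta$ is a nonzero linear form on $H^N(\tilde\cY,\Q_p)\otimes E$.

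Choose a dense open $U'\subset\tilde\cY$ on which the rational map to $\cY$ is a quasi-finite flat morphism $\phi$. All these data are defined over some $\F_{q^m}$, and then $\Tr_\phi$ commutes with $\Fr^m$. By (\ref{eqeta}), $\pi_0(h)^m$ is an eigenvalue of $\Fr^m$ on $H^N(\tilde\cY,\Q_p)$. These eigenvalues are the unit eigenvalues of Frobenius on the $N$-th crystalline cohomology group of $\tilde\cY$ \cite[II, 5.4]{Il}. By Deligne \cite{De} and Katz--Messing \cite{KM}, they are algebraic integers all of whose conjugates have absolute value $q^{mN/2}$. Hence $\pi_0(h)$ is a Weil number of weight $N$.
\end{proof}

\section{The unit root formula}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to $f^{\rm red}$ changes neither $\pi_0(f)$ nor any $\pi_0(\lambda)$, so we assume that $f$ is reduced. Put $C=C(f)$, $V=V(f)$, $d=\dim V$ and $e=e(f)$.

Suppose that (4) holds, and let $k\ge1$. The cone $C_k$ of Lemma \ref{lemcone} contains the exponents of $f^{(k)}$, and that lemma shows that $(f^{(k)})_{V_k}=(f_V)^{(k)}$. Since $e=0$, the map $\sum\iota_i$ is injective on $V^k$. Applied to exponents, it carries the sum of $k$ copies of $f_V$ in disjoint variables to $(f_V)^{(k)}$. Lemmas \ref{lempower} and \ref{lemface} and formula (\ref{eqKun}) now give
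$$\rho_f(k)=\pi_0(f^{(k)})=\pi_0\big((f_V)^{(k)}\big)=\pi_0(f_V)^k=\pi_0(f)^k.$$
So the closed set $\Sigma(f)$ contains all positive integers, and (1) holds. Clearly (1) implies (2) and (3).

Next we compute the weight of $\rho_f(k)$ for arbitrary $e$. The terms of $f$ that do not involve $X$ are multiplied by $k$ in $f^{(k)}$, and no other terms combine. Let $f'=f$ if $p\nmid k$. If $p\mid k$, let $f'$ be obtained from $f$ by deleting the terms that do not involve $X$. In both cases $f^{(k)}$ is reduced, with cone $\sum\iota_iC(f')$. Put $d'=\dim V(f')$ and $e'=e(f')$. By Lemmas \ref{lempower} and \ref{lemcone} and Theorem \ref{weight},
\begin{equation}\label{eqweights}
\rho_f(k)\ \text{has weight}\ kd'-(k-1)e',\qquad\pi_0(f)^k\ \text{has weight}\ kd.
\end{equation}
For $p\nmid k$ this is the last assertion of the theorem.

Suppose that $k\in\Sigma(f)$ for an integer $k\ge2$. The two weights in (\ref{eqweights}) are then equal. As $V(f')\subset V$, this forces $V(f')=V$ and $e'=0$. Hence $e=0$, and (3) implies (4).

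Finally, let $e>0$. Then $\delta_k:=\rho_f(k)-\pi_0(f)^k$ is nonzero for $2\le k\le p+1$, and Lemma \ref{lemzeros} gives
$$\#\Sigma(f)\le\sum_{k=2}^{p+1}\ord_p\delta_k<\infty.$$
So (2) implies (4). It remains to estimate this sum. By (\ref{eqweights}), $\delta_k$ is an algebraic integer whose conjugates have absolute value at most $2q^{kd/2}$. The rational functions $L(f,T)$ and $L(f^{(k)},T)$ have coefficients in $\Q(\zeta_p)$, and their total degrees are bounded in terms of $k$ and the support of $f$ \cite{Ka}. Hence $[\Q(\delta_k):\Q]\le B$, where $B$ depends only on $p$ and the support of $f$. Taking the norm to $\Q$, we obtain
$$\ord_p\delta_k\le B\,\frac{\log(2q^{kd/2})}{\log p},$$
and the bound $c\log q$ follows.
\end{proof}

\subsection{The exceptional values}
Let $h=X+(\Lambda+\Lambda^{-1})X^{-1}$, and consider the one-parameter family
$$f_0=\sum_{c\in\F_p^*}c\,\big(h(\Lambda,X_c)+h(\Lambda,X_c')\big)$$
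in $2(p-1)$ variables $X_c,X'_c$. It is reduced, and $e(f_0)=1$. Multiplying a polynomial by $c\in\F_p^*$ conjugates its unit root by $\zeta_p\mapsto\zeta_p^c$. By (\ref{eqKun}), the unit root of each fibre of $f_0$ is therefore the square of the norm to $\Q_p$ of a $1$-unit, and lies in $1+2p\Z_p$.

Put $\gamma=1+2p$. By the Chebotarev theorem, the character of $\cU_{f_0}$ is $\gamma^\xi$ for a continuous homomorphism $\xi:\pi_1(\Gm)\to\Z_p$. Applying Lemma \ref{lemcoh} to the character $(1+t)^\xi$ gives a series $P\in1+t\Z_p[[t]]$ such that
$$\rho_{f_0}(\kappa)=P(\gamma^\kappa-1)\in1+2p\Z_p.$$
Since $\gamma^\kappa-1\in2p\Z_p\langle\kappa\rangle$, the function $\ell(\kappa):=\log\rho_{f_0}(\kappa)$ is a power series $\sum_{j\ge1}\ell_j\kappa^j$ in the Tate algebra $\Q_p\langle\kappa\rangle$.

\begin{lemma}\label{leminf}
The functions $D_m(\kappa):=\ell(m\kappa)-\kappa\,\ell(m)$, for $m\ge1$, span an infinite dimensional $\Q_p$-vector space $\mathcal D$.
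\end{lemma}

\begin{proof}
Suppose that $\ell$ is a polynomial. Then $\log P(t)=Q(\log(1+t))$ for a polynomial $Q$, and so
$$(1+t)P'(t)/P(t)=Q'(\log(1+t)).$$
The left side lies in $\Z_p[[t]]$. It takes the value $Q'(0)$ at $t=\zeta-1$ for every root of unity $\zeta$ of $p$-power order. By Weierstrass preparation it is constant. Thus $\ell$ is linear and $\Sigma(f_0)=\Z_p$, contrary to Theorem \ref{main}.

So infinitely many $\ell_j$ are nonzero. For $j\ge2$, the coefficient of $\kappa^j$ in $D_m$ is $\ell_jm^j$. The functions $m\mapsto m^j$ are linearly independent, so the matrix $(\ell_jm^j)$ has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sporadic}]
We choose points $\kappa_i\in B_i$ one after another, so that the linear forms $D\mapsto D(\kappa_i)$ and $D\mapsto D'(\kappa_i)$ on $\mathcal D$ are all independent. By Lemma \ref{leminf}, the common kernel of the forms already chosen contains two independent elements. Their Wronskian is a nonzero element of $\Q_p\langle\kappa\rangle$ and has finitely many zeros. Any $\kappa_i\in B_i$ at which it is nonzero will do.

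There is thus a finite sum $D=\sum b_mD_m$ with a simple zero at every $\kappa_i$. After scaling, we may assume that all $b_m\in\Z_p$. By Hensel's lemma, $D$ still has a zero in each $B_i$ when the $b_m$ are replaced by sufficiently close positive integers. We make this replacement.

Let $f$ be the sum over $m$ of $b_m$ copies of $f_0^{(m)}$, each copy having its own parameters and its own variables. This family is reduced and its cone contains the parameter axes. So $e(f)>0$, and $\Sigma(f)$ is finite by Theorem \ref{main}. The K\"unneth formula and Lemma \ref{lempower} give
$$\rho_f(\kappa)=\prod_m\rho_{f_0}(m\kappa)^{b_m},\qquad\log\frac{\rho_f(\kappa)}{\pi_0(f)^\kappa}=D(\kappa).$$
The logarithm is injective on $1+2p\Z_p$. Hence $\Sigma(f)$ is the zero set of $D$, and it meets every $B_i$.
\end{proof}

\end{document}
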